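\documentclass[10pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\divergence}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n+1}_+}
\newcommand{\Dd}{\mathfrak{D}}
\newcommand{\ds}{\,d\sigma_{\hat h}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bubble decomposition for fractional Yamabe type equations]
{A short proof of the bubble decomposition\\ for fractional Yamabe type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}\ \ Fang and Gonz\'alez proved that a nonnegative Palais-Smale sequence for a fractional Yamabe type equation on an asymptotically hyperbolic manifold is, along a subsequence, the sum of a solution of the limit equation, finitely many non-interfering bubbles, and a remainder tending to zero in the energy norm. We give a short proof of this theorem. The bubbles are chosen as a largest non-interfering family of blow up limits of the original sequence, so their sign and their separation need no further argument. The remainder is then used once as a test function. Neither $\varepsilon$-regularity, nor the Brezis-Lieb lemma, nor a profile decomposition theorem is needed.

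\section{Introduction and statement of results}

The model for the question considered here is the equation
$$
-\Delta u-\lambda u=|u|^{\frac4{n-2}}u
$$
with zero boundary values on a bounded domain of $\R^n$. M. Struwe \cite{S} discovered that its Palais-Smale sequences lose compactness only by splitting off finitely many rescaled entire solutions, called bubbles. For nonnegative sequences on closed manifolds this is proved in the book of O. Druet, E. Hebey and F. Robert \cite{D-H-R}, and S. Almaraz \cite{A} treated a critical nonlinearity on the boundary. Y. Fang and M.d.M. Gonz\'alez \cite{F-G} obtained the corresponding theorem for the fractional Yamabe problem of \cite{G-Q}. Our purpose is to give a simpler proof of their theorem.

Let $(X^{n+1},g^+)$, $n\ge3$, be a connected asymptotically hyperbolic manifold with conformal infinity $(M^n,[\hat h])$. The geodesic defining function $y$ of $\hat h$ identifies a neighborhood of $M$ in $\overline X$ with a collar $M\times[0,\delta]$, on which $g^+=y^{-2}(dy^2+h_y)$ and $h_y=\hat h+h^{(1)}y+O(y^2)$. Fix $\gamma\in(0,1)$ and put
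$$
2^*=\frac{2n}{n-2\gamma},\qquad \kappa=\frac{n-2\gamma}{2}=\frac n{2^*}.
$$
As in \cite{F-G}, we assume that $n^2/4-\gamma^2$ is not an $L^2$ eigenvalue of $-\Delta_{g^+}$ and that $\trace_{\hat h}h^{(1)}=0$ if $\gamma>1/2$. We denote by $\rho$ the special defining function of \cite{C-G,G-Q}, which realizes the conformal fractional Laplacian of \cite{G-Z} as a Dirichlet-to-Neumann operator, and we set $g=\rho^2g^+$. From this construction we use only that $\rho$ is smooth and positive in $X$, and that
\begin{equation}\label{collar}
\rho/y\to1\quad\text{and}\quad g\to dy^2+\hat h\qquad\text{uniformly as }y\to0.
\end{equation}

Let $Q^\gamma_\alpha\in\mathcal C^\infty(M)$, $\alpha\in\mathbb N$, be uniformly bounded functions with $Q^\gamma_\alpha\to Q^\gamma_\infty$ in $L^2(M)$. For $\alpha\in\mathbb N\cup\{\infty\}$, the fractional Yamabe type equation
\begin{equation}\label{equation}
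\left\{
\begin{aligned}
-\divergence(\rho^{1-2\gamma}\nabla u)&=0&&\text{in }(X,g),\\
-\lim_{\rho\to0}\rho^{1-2\gamma}\partial_\rho u+Q^\gamma_\alpha u&=u^{2^*-1}&&\text{on }M
\end{aligned}\right.
\end{equation}
describes the nonnegative critical points of
$$
I^{\gamma,\alpha}_g(u)=\frac12\int_X\rho^{1-2\gamma}|\nabla u|_g^2\,dv_g+\frac12\int_MQ^\gamma_\alpha u^2\ds-\frac1{2^*}\int_M|u|^{2^*}\ds
$$
on $W^{1,2}(X,\rho^{1-2\gamma})$. (The function spaces are defined in Section 2.) We call $\{u_\alpha\}$ a \emph{Palais-Smale sequence} for $\{I^{\gamma,\alpha}_g\}$ if $I^{\gamma,\alpha}_g(u_\alpha)$ is bounded and $DI^{\gamma,\alpha}_g(u_\alpha)\to0$ strongly in the dual space.

The flat model and its functional are
\begin{equation}\label{flat}
\left\{
\begin{aligned}
-\divergence(y^{1-2\gamma}\nabla U)&=0&&\text{in }\Rp,\\
-\lim_{y\to0}y^{1-2\gamma}\partial_yU&=U^{2^*-1}&&\text{on }\R^n,
\end{aligned}\right.
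\end{equation}
$$
\tilde E(U)=\frac12\int_{\Rp}y^{1-2\gamma}|\nabla U|^2\,dz-\frac1{2^*}\int_{\R^n}|U|^{2^*}d\xi,\qquad z=(\xi,y).
$$
For a suitable constant $c_{n,\gamma}>0$, the nontrivial nonnegative solutions of \eqref{flat} are the \emph{bubbles}
\begin{equation}\label{bubble}
U^\lambda_a(\xi,y)=c_{n,\gamma}\int_{\R^n}\frac{y^{2\gamma}}{(|\xi-\zeta|^2+y^2)^{\frac{n+2\gamma}2}}\left(\frac{\lambda}{|\zeta-a|^2+\lambda^2}\right)^{\kappa}d\zeta,
\end{equation}
where $\lambda>0$ and $a\in\R^n$; see Lemma \ref{liouville}. They all have the same energy.

Some notation is needed for the statement. We write $B_r^+\subset\overline{\Rp}$ and $D_r\subset\R^n$ for the half ball and the disc of radius $r$ about the origin, and $\Dd_r(x)$ for the geodesic ball in $(M,\hat h)$. Fix $r_0>0$ such that $2r_0$ is smaller than $\delta$ and than the injectivity radius of $M$. For each $x\in M$, identify $T_xM$ isometrically with $\R^n$ and let
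$$
\varphi_x(\xi,y)=(\exp_x\xi,\,y),\qquad(\xi,y)\in D_{2r_0}\times[0,2r_0),
$$
be the Fermi coordinates centered at $x$. Finally, fix any smooth cutoff function $0\le\eta\le1$ which equals $1$ on $B^+_{r_0}$ and has compact support in $B^+_{2r_0}$.

\begin{theorem}[Fang and Gonz\'alez \cite{F-G}]\label{main}
Let $\{u_\alpha\ge0\}\subset W^{1,2}(X,\rho^{1-2\gamma})$ be a Palais-Smale sequence for $\{I^{\gamma,\alpha}_g\}$. After passing to a subsequence, one can find a nonnegative weak solution $u^0\in W^{1,2}(X,\rho^{1-2\gamma})$ of \eqref{equation} with $\alpha=\infty$, an integer $m\ge0$ and, for $1\le j\le m$, numbers $\mu^j_\alpha>0$, points $x^j_\alpha\in M$ and bubbles $U^{\lambda_j}_{a_j}\in\dot W^{1,2}(\Rp,y^{1-2\gamma})$, such that as $\alpha\to+\infty$:
\begin{itemize}
\item[(1)] $\mu^j_\alpha\to0$ for each $j$;
\item[(2)] $x^j_\alpha$ converges in $M$ for each $j$;
\item[(3)] with $\eta^j_\alpha=\eta\circ\varphi_{x^j_\alpha}^{-1}$ and $u^j_\alpha=(\mu^j_\alpha)^{-\kappa}\,U^{\lambda_j}_{a_j}\big((\mu^j_\alpha)^{-1}\varphi_{x^j_\alpha}^{-1}(\cdot)\big)$,
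$$
\Big\|u_\alpha-u^0-\sum_{j=1}^m\eta^j_\alpha u^j_\alpha\Big\|_{W^{1,2}(X,\rho^{1-2\gamma})}\to0;
$$
\item[(4)] $I^{\gamma,\alpha}_g(u_\alpha)\to I^{\gamma,\infty}_g(u^0)+m\tilde E(U^1_0)$;
\item[(5)] whenever $i\ne j$,
$$
\frac{\mu^i_\alpha}{\mu^j_\alpha}+\frac{\mu^j_\alpha}{\mu^i_\alpha}+\frac{d_{\hat h}(x^i_\alpha,x^j_\alpha)^2}{\mu^i_\alpha\mu^j_\alpha}\to+\infty.
$$
\end{itemize}
Moreover, $m\ge1$ if and only if the subsequence does not converge strongly.
\end{theorem}

\begin{remark}
(i) The statement makes three conventions of \cite{F-G} explicit. The case $m=0$ appears there in a remark. The constant $c_{n,\gamma}$ is suppressed there. The space containing the bubbles has to be the homogeneous one, since they decay only like $|z|^{2\gamma-n}$.

(ii) The Fermi coordinates may be built from any $\mathcal C^1$ collar satisfying \eqref{collar}, with no change in the proof. The positivity of the $\gamma$-Yamabe constant, which is used in \cite{F-G}, is not needed.
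\end{remark}

Theorems of this type are usually proved in one of two ways. The first is Struwe's iteration, which is followed in \cite{D-H-R,A,F-G} and in the recent papers \cite{M-S,Y-Z} on trace problems. One extracts a bubble, subtracts it, proves that the difference is again a Palais-Smale sequence, and repeats. In \cite{F-G} the extraction rests on an $\varepsilon$-regularity estimate. Since the differences change sign, a further induction on the relative positions of the bubbles is then required to obtain their nonnegativity and (5).

The second way, the shortest that we know, is due to G. Palatucci and A. Pisante \cite{P-P2} for Euclidean domains; see \cite{D-Y} for a recent use. It starts from P. G\'erard's profile decomposition \cite{Ge} (see also \cite{So}), which expands an arbitrary bounded sequence in a possibly infinite series. That theorem is derived in \cite{P-P1} from a Morrey refinement of the Sobolev inequality and the theory of dislocation spaces \cite{T-F}. One then shows that the series is finite, and treats the remainder by repeated use of the Brezis-Lieb lemma \cite{B-L}. On a manifold there is no group of dilations, and the decomposition must first be transplanted. For $H^1(M)$ this is done in \cite{D-T} by matching the profiles found in different charts.

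We borrow three ideas from this second line of work: profiles are weak limits of rescalings of the original sequence, they are counted by orthogonality, and they are detected by a Morrey norm. The Morrey inequality we need, Lemma \ref{morrey}, is the analogue on $M$ of \cite[Theorem 1.1]{P-P1}. Its proof below is H. Brezis's argument for the fractional Sobolev inequality, as adapted to Morrey norms by J. Van Schaftingen \cite{VS}; the pointwise choice of a radius goes back to L.I. Hedberg \cite{H}.

The simplification comes from two changes. First, we use the equation \emph{before} decomposing. Every nonzero blow up limit of $u_\alpha$ is a bubble, and hence has a fixed norm. So there is a largest non-interfering family of such limits, and this finite choice replaces the profile decomposition, with its series and its diagonal argument. Nonnegativity and (5) hold by construction, and transition maps between charts never enter. Second, we never look for an equation satisfied by the remainder. Maximality makes it small in $L^{2^*}(M)$, and testing the equation of $u_\alpha$ with it gives (3). Then (4) is the Pythagorean theorem, so no nonlinear term is ever split.

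Section 2 contains the inequalities we use and the passage to the weak limit. In Section 3 we show how to enlarge a family of bubbles whose remainder still concentrates. Theorem \ref{main} is proved in Section 4. The Appendix states the two results that we quote: the classical trace embeddings, and the classification of the solutions of \eqref{flat}, which is quoted in \cite{F-G} as well.

\section{Preliminary Results}

Constants $C$ never depend on $\alpha$, and $o(1)$ refers to $\alpha\to+\infty$. A function and its trace are denoted by the same letter.

\begin{definition}
The Hilbert spaces $W=W^{1,2}(X,\rho^{1-2\gamma})$ and $\dot W=\dot W^{1,2}(\Rp,y^{1-2\gamma})$ are the completions of $\mathcal C^\infty(\overline X)$ and $\mathcal C_0^\infty(\overline{\Rp})$ for the scalar products
\begin{align*}
(v,w)&=\int_X\rho^{1-2\gamma}\langle\nabla v,\nabla w\rangle_g\,dv_g+\int_Mvw\ds,\\
(\psi,\chi)_0&=\int_{\Rp}y^{1-2\gamma}\nabla\psi\cdot\nabla\chi\,dz.
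\end{align*}
The norms are written $\|\cdot\|$ and $\|\cdot\|_0$.
\end{definition}

The dilations $\psi\mapsto\mu^{-\kappa}\psi(\cdot/\mu)$ preserve both $\|\cdot\|_0$ and the norm of $L^{2^*}(\R^n)$. In the coordinates $\varphi_x$ we have
\begin{equation}\label{chart}
\rho^{1-2\gamma}\langle\nabla v,\nabla w\rangle_g\,dv_g=y^{1-2\gamma}A_x(z)\nabla v\cdot\nabla w\,dz,\qquad d\sigma_{\hat h}=J_x(\xi)\,d\xi.
\end{equation}
By \eqref{collar} and the compactness of $M$, the symmetric matrices $A_x$ and the functions $J_x$ are bounded above and below by positive constants. Moreover, $A_x(z)\to\mathrm{Id}$ as $z\to0$ and $J_x(\xi)\to1$ as $\xi\to0$. All of this is uniform in $x$.

We begin with the Poincar\'e and Hardy inequalities.

\begin{proposition}\label{hardy}
For $v\in W$ and $\psi\in\dot W$,
$$
\int_X\rho^{1-2\gamma}v^2\,dv_g\le C\|v\|^2,\qquad
\int_{\Rp}y^{1-2\gamma}\frac{\psi^2}{|z|^2}\,dz\le\kappa^{-2}\|\psi\|_0^2.
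$$
\end{proposition}

\begin{proof}
We may take $v$ smooth and $\psi\in\mathcal C_0^\infty(\overline{\Rp})$. By the Cauchy-Schwarz inequality,
$$
|v(x,y)-v(x,0)|^2\le\frac{y^{2\gamma}}{2\gamma}\int_0^\delta t^{1-2\gamma}|\partial_tv(x,t)|^2\,dt.
$$
Integration gives the first bound on the collar. The usual Poincar\'e inequality on $\overline X\setminus(M\times[0,\delta/2))$, where the weight is comparable to $1$, extends it to $X$. For the second bound, multiply the identity $\divergence(y^{1-2\gamma}|z|^{-2}z)=2\kappa\,y^{1-2\gamma}|z|^{-2}$ by $\psi^2$ and integrate by parts over $\{y>t\}$. The boundary term is $O(t^{2-2\gamma})$. Let $t\to0$ and apply the Cauchy-Schwarz inequality.
\end{proof}

In particular, the nonnegative functions form a closed convex subset of $W$ and of $\dot W$, so nonnegativity passes to weak limits. For $v\in W$ and $x\in M$, define $G_v(x)\ge0$ by
$$
G_v(x)^2=v(x)^2+\int_{\Dd_{r_0}(x)}\frac{|v(x)-v(x')|^2}{d_{\hat h}(x,x')^{n+2\gamma}}\ds(x').
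$$

\begin{proposition}\label{traces}
The traces $W\to L^{2^*}(M)$ and $\dot W\to L^{2^*}(\R^n)$ are bounded. The traces $W\to L^q(M)$ and $\dot W\to L^q(D_R)$ are compact for $1\le q<2^*$ and $R>0$. Moreover, $\int_MG_v^2\ds\le C\|v\|^2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{trace theorem}, whose right hand side is controlled by Proposition \ref{hardy}. In the case of $\dot W$, the resulting bound in $L^{2^*}(D_R)$ is independent of $R$ by dilation. In the case of $W$, cover $M$ by finitely many balls $\Dd_{r_0}(x_i)$ and apply the lemma to $v\circ\varphi_{x_i}$ with $R=2r_0$. This also bounds $G_v$, because two points at distance less than $r_0$ lie in a common ball $\Dd_{2r_0}(x_i)$.
\end{proof}

Concentration will be measured by the Morrey norm
$$
N(v)=\sup_{x\in M,\ 0<\mu\le r_0}\ \mu^{\kappa-n}\int_{\Dd_\mu(x)}|v|\ds,
$$
which is finite for $v\in L^{2^*}(M)$ by H\"older's inequality.

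\begin{lemma}\label{morrey}
For every $v\in W$,
$$
\int_M|v|^{2^*}\ds\le C\,N(v)^{2^*-2}\|v\|^2.
$$
\end{lemma}

\begin{proof}
We may assume $N(v)>0$. Fix $x$ with $v(x)\ne0$ and $G_v(x)<\infty$. For $\mu\le r_0$, average the inequality $|v(x)|\le|v(x')|+|v(x)-v(x')|$ over $x'\in\Dd_\mu(x)$. This ball has volume at least $\mu^n/C$, so the Cauchy-Schwarz inequality gives
$$
|v(x)|\le C\big(\mu^{-\kappa}N(v)+\mu^\gamma G_v(x)\big).
$$
The same bound holds for $\mu>r_0$, since $|v(x)|\le G_v(x)$. As $\kappa+\gamma=n/2$, the two terms agree when $\mu^{n/2}=N(v)/G_v(x)$. This choice yields
$$
|v(x)|^{2^*}\le C\,N(v)^{2^*-2}G_v(x)^2.
$$
Now integrate and use Proposition \ref{traces}.
\end{proof}

For the rest of the paper $\{u_\alpha\}$ is a nonnegative Palais-Smale sequence. Thus, uniformly for $\phi\in W$,
\begin{equation}\label{PS}
(u_\alpha,\phi)=\int_M\big(u_\alpha^{2^*-1}+(1-Q^\gamma_\alpha)u_\alpha\big)\phi\ds+o(1)\|\phi\|.
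\end{equation}
The next lemma is standard.

\begin{lemma}\label{limit}
The sequence $\{u_\alpha\}$ is bounded in $W$. A subsequence converges weakly to a nonnegative weak solution $u^0$ of \eqref{equation} with $\alpha=\infty$, and satisfies
\begin{equation}\label{lower order}
u_\alpha\to u^0\quad\text{and}\quad Q^\gamma_\alpha u_\alpha\to Q^\gamma_\infty u^0\qquad\text{in }L^2(M).
\end{equation}
\end{lemma}

\begin{proof}
We have
$$
\frac\gamma n\int_Mu_\alpha^{2^*}\ds=I^{\gamma,\alpha}_g(u_\alpha)-\frac12DI^{\gamma,\alpha}_g(u_\alpha)\cdot u_\alpha\le C(1+\|u_\alpha\|).
$$
Since $u_\alpha^2\le1+u_\alpha^{2^*}$, the choice $\phi=u_\alpha$ in \eqref{PS} gives $\|u_\alpha\|^2\le C(1+\|u_\alpha\|)$. So the sequence is bounded. Along a subsequence, $u_\alpha\wto u^0\ge0$ in $W$, $u_\alpha\to u^0$ in $L^q(M)$ for $q<2^*$, and $Q^\gamma_\alpha\to Q^\gamma_\infty$ almost everywhere. The uniform bound on $Q^\gamma_\alpha$ and dominated convergence give \eqref{lower order}. We can now pass to the limit in \eqref{PS} for smooth $\phi$, and $DI^{\gamma,\infty}_g(u^0)=0$ follows by density.
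\end{proof}

We replace $\{u_\alpha\}$ by this subsequence.

\section{The Next Bubble Argument}

Here we show that a finite family of bubbles of $\{u_\alpha\}$ can be enlarged unless its remainder tends to zero in the Morrey norm.

\begin{definition}
A \emph{frame} is a sequence $(x_\alpha,\mu_\alpha)\in M\times(0,+\infty)$ with $\mu_\alpha\to0$. Two frames $(x_\alpha,\mu_\alpha)$ and $(x'_\alpha,\mu'_\alpha)$ are \emph{non-interfering} if
\begin{equation}\label{separation}
\Theta_\alpha:=\frac{\mu_\alpha}{\mu'_\alpha}+\frac{\mu'_\alpha}{\mu_\alpha}+\frac{d_{\hat h}(x_\alpha,x'_\alpha)^2}{\mu_\alpha\mu'_\alpha}\to+\infty.
\end{equation}
To a frame we attach the linear maps $S_\alpha:W\to\dot W$ and $T_\alpha:\dot W\to W$ given by
\begin{align*}
(S_\alpha v)(z)&=\mu_\alpha^{\kappa}\,\eta(\mu_\alpha z)\,v(\varphi_{x_\alpha}(\mu_\alpha z)),\\
(T_\alpha\psi)(\varphi_{x_\alpha}(z))&=\mu_\alpha^{-\kappa}\,\eta(z)\,\psi(z/\mu_\alpha),
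\end{align*}
both functions being extended by zero. Primes and superscripts on $S_\alpha$ and $T_\alpha$ indicate the frame.
\end{definition}

The first lemma is linear and does not involve the equation.

\begin{lemma}\label{linear}
The maps $S_\alpha$ and $T_\alpha$ are bounded uniformly in $\alpha$. If $\psi,\chi\in\dot W$, $v\in W$, and $\{v_\alpha\}$ is bounded in $W$, then:
\begin{itemize}
\item[(i)] $S_\alpha T_\alpha\psi\to\psi$ in $\dot W$, and $T_\alpha\psi\to0$ in $L^2(M)$;
\item[(ii)] $(v_\alpha,T_\alpha\psi)=(S_\alpha v_\alpha,\psi)_0+o(1)$;
\item[(iii)] $T_\alpha\psi\wto0$ in $W$, and $S_\alpha v\wto0$ in $\dot W$;
\item[(iv)] for two non-interfering frames, $(T'_\alpha\chi,T_\alpha\psi)\to0$, and $S_\alpha T'_\alpha\chi\wto0$ in $\dot W$;
\item[(v)] if $S_\alpha v_\alpha\wto0$ in $\dot W$, then $\mu_\alpha^{\kappa-n}\int_{\Dd_{R\mu_\alpha}(x_\alpha)}|v_\alpha|\ds\to0$ for every $R>0$.
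\end{itemize}
\end{lemma}

\begin{proof}
Dilations are isometries of $\dot W$, so it is enough to bound the two maps when $\mu_\alpha=1$. The bounds then follow from \eqref{chart} and the product rule: Proposition \ref{hardy} controls the terms containing $\nabla\eta$, and Proposition \ref{traces} controls the boundary term of $\|T_\alpha\psi\|$.

By these bounds and density, we may assume in (i)--(iv) that $v,\psi,\chi$ are smooth and that $\psi,\chi$ are supported in some $B^+_R$. We take $\alpha$ so large that $R\mu_\alpha,R\mu'_\alpha<r_0$. The cutoffs then equal $1$ on the supports.

(i) We have $S_\alpha T_\alpha\psi=\psi$ and $\int_M(T_\alpha\psi)^2\ds\le C\mu_\alpha^{n-2\kappa}=C\mu_\alpha^{2\gamma}$. Consequently the boundary terms of the scalar products in (ii)--(iv) tend to zero.

(ii) By \eqref{chart} and a dilation,
$$
(v_\alpha,T_\alpha\psi)=\int_{B^+_R}y^{1-2\gamma}A_{x_\alpha}(\mu_\alpha z)\nabla(S_\alpha v_\alpha)\cdot\nabla\psi\,dz+o(1),
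$$
and $A_{x_\alpha}(\mu_\alpha z)\to\mathrm{Id}$ uniformly on $B^+_R$.

(iii) Since $n+2-2\gamma=2\kappa+2$,
\begin{equation}\label{size}
|\nabla T_\alpha\psi|_g\le C\mu_\alpha^{-\kappa-1},\qquad
\int_{\operatorname{supp}T_\alpha\psi}\rho^{1-2\gamma}\,dv_g\le C\mu_\alpha^{2\kappa+2}.
\end{equation}
Hence the gradient term of $(v,T_\alpha\psi)$ is $O(\mu_\alpha^{\kappa+1})$. So $(v,T_\alpha\psi)\to0$, and $(S_\alpha v,\psi)_0\to0$ by (ii).

(iv) Put $t_\alpha=\min\{\mu_\alpha/\mu'_\alpha,\mu'_\alpha/\mu_\alpha\}$. Integrating over the support with the smaller scale and using \eqref{size}, we see that the gradient term of $(T'_\alpha\chi,T_\alpha\psi)$ is $O(t_\alpha^{\kappa+1})$. It vanishes unless the supports meet. If they do meet, then $d_{\hat h}(x_\alpha,x'_\alpha)\le R(\mu_\alpha+\mu'_\alpha)$, and so $\Theta_\alpha\le(2+4R^2)/t_\alpha$. In both cases the term is $O(\Theta_\alpha^{-\kappa-1})$, which tends to zero. The second assertion follows from (ii).

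(v) For large $\alpha$ this quantity is at most $C\int_{D_R}|S_\alpha v_\alpha|\,d\xi$, and the trace $\dot W\to L^1(D_R)$ is compact.
\end{proof}

\begin{lemma}\label{profile}
Suppose that $S_\alpha u_\alpha\wto U\ne0$ in $\dot W$ for some frame, along a subsequence. Then $U$ is a bubble $U^\lambda_a$. In particular $\|U\|_0^2=\beta$, where $\beta:=\|U^1_0\|_0^2>0$, and $\tilde E(U)=\tilde E(U^1_0)=\frac\gamma n\beta$.
\end{lemma}

\begin{proof}
Since $S_\alpha u_\alpha\ge0$, we have $U\ge0$. Take $\phi=T_\alpha\psi$ in \eqref{PS}, with $\psi\in\mathcal C_0^\infty(\overline{\Rp})$. By Lemma \ref{linear} (i), (ii) and the relation $2^*\kappa=n$,
$$
(S_\alpha u_\alpha,\psi)_0=\int_{\R^n}(S_\alpha u_\alpha)^{2^*-1}\psi\,J_{x_\alpha}(\mu_\alpha\xi)\,d\xi+o(1).
$$
By Proposition \ref{traces}, $S_\alpha u_\alpha\to U$ in $L^{2^*-1}_{loc}(\R^n)$. Therefore $(U,\psi)_0=\int_{\R^n}U^{2^*-1}\psi\,d\xi$, and $U=U^\lambda_a$ by Lemma \ref{liouville}. By density we may take $\psi=U$, which gives $\tilde E(U)=\frac\gamma n\|U\|_0^2$. Finally, $U^\lambda_a$ is obtained from $U^1_0$ by a dilation and a translation, and these preserve $\|\cdot\|_0$ and $\tilde E$.
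\end{proof}

\begin{definition}
Let $m\ge0$. An \emph{$m$-family} for a subsequence of $\{u_\alpha\}$ consists of pairwise non-interfering frames $(x^j_\alpha,\mu^j_\alpha)$, $1\le j\le m$, such that $S^j_\alpha u_\alpha\wto U^j\ne0$ in $\dot W$ along this subsequence. Its \emph{remainder} is the bounded sequence
$$
w_\alpha=u_\alpha-u^0-\sum_{j=1}^mT^j_\alpha U^j\in W.
$$
\end{definition}

An $m$-family remains one when we pass to a further subsequence.

\begin{lemma}\label{next bubble}
For every $m$-family:
\begin{itemize}
\item[(i)] $\|w_\alpha\|^2=(u_\alpha,w_\alpha)+o(1)$;
\item[(ii)] $\|u_\alpha\|^2=\|u^0\|^2+m\beta+\|w_\alpha\|^2+o(1)$;
\item[(iii)] if $N(w_\alpha)\not\to0$, then a further subsequence has an $(m+1)$-family.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1.} Orthogonality. Lemma \ref{linear} (i), (iii) and (iv) give
\begin{equation}\label{weak zero}
w_\alpha\wto0\ \text{ in }W,\qquad S^j_\alpha w_\alpha\wto U^j-U^j=0\ \text{ in }\dot W\quad(1\le j\le m).
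\end{equation}
Hence $(w_\alpha,u^0)\to0$ and, by Lemma \ref{linear} (ii), $(w_\alpha,T^j_\alpha U^j)\to0$. This proves (i). By Lemma \ref{linear} (iii), (iv), the products $(u^0,T^j_\alpha U^j)$ and $(T^i_\alpha U^i,T^j_\alpha U^j)$, $i\ne j$, also tend to zero. By Lemma \ref{linear} (i), (ii) and Lemma \ref{profile},
$$
\|T^j_\alpha U^j\|^2=(S^j_\alpha T^j_\alpha U^j,U^j)_0+o(1)=\beta+o(1).
$$
Expanding $\|u^0+\sum_jT^j_\alpha U^j+w_\alpha\|^2$ gives (ii).

\smallskip
{\bf Step 2.} A new frame. Suppose that $N(w_\alpha)\not\to0$. Along a subsequence there are $\varepsilon>0$, $x_\alpha\in M$ and $\mu_\alpha\in(0,r_0]$ with
\begin{equation}\label{concentration}
\mu_\alpha^{\kappa-n}\int_{\Dd_{\mu_\alpha}(x_\alpha)}|w_\alpha|\ds\ge\varepsilon.
\end{equation}
By \eqref{weak zero} and Proposition \ref{traces}, $w_\alpha\to0$ in $L^1(M)$. So $\mu_\alpha\to0$, and $(x_\alpha,\mu_\alpha)$ is a frame.

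This frame and $(x^j_\alpha,\mu^j_\alpha)$ are non-interfering, for each $j$. Otherwise the quantity in \eqref{separation} is at most some constant $K$ along a subsequence. Then $\mu^j_\alpha/K\le\mu_\alpha\le K\mu^j_\alpha$ and $d_{\hat h}(x_\alpha,x^j_\alpha)\le K\mu^j_\alpha$, and \eqref{concentration} implies
$$
\varepsilon\le K^{n-\kappa}(\mu^j_\alpha)^{\kappa-n}\int_{\Dd_{2K\mu^j_\alpha}(x^j_\alpha)}|w_\alpha|\ds.
$$
But the right hand side tends to zero, by \eqref{weak zero} and Lemma \ref{linear} (v).

\smallskip
{\bf Step 3.} A new bubble. Let $S_\alpha$ belong to the new frame, and pass to a subsequence with $S_\alpha u_\alpha\wto U$ in $\dot W$. By Lemma \ref{linear} (iii), (iv), we have $S_\alpha u^0\wto0$ and $S_\alpha T^j_\alpha U^j\wto0$. Hence $S_\alpha w_\alpha\wto U$ as well. Now \eqref{concentration} and Lemma \ref{linear} (v) show that $U\ne0$. Adding the new frame to the given ones, we obtain an $(m+1)$-family.
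\end{proof}

\section{Proof of the Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
The empty family is a $0$-family. By Lemma \ref{next bubble} (ii), every $m$-family of every subsequence satisfies $m\beta\le\sup_\alpha\|u_\alpha\|^2$. So there is a largest $m$ for which some subsequence has an $m$-family. We fix such a subsequence and such a family. Since $M$ is compact, we may assume that each $x^j_\alpha$ converges. Then (1), (2) and (5) hold. By Lemma \ref{profile}, each $U^j$ is a bubble $U^{\lambda_j}_{a_j}$, and $T^j_\alpha U^j=\eta^j_\alpha u^j_\alpha$ by definition.

Since $m$ is maximal, Lemma \ref{next bubble} (iii) gives $N(w_\alpha)\to0$. So $w_\alpha\to0$ in $L^{2^*}(M)$ by Lemma \ref{morrey}. Take $\phi=w_\alpha$ in \eqref{PS}. As $u_\alpha$ is bounded in $L^{2^*}(M)$, Lemma \ref{next bubble} (i) and H\"older's inequality yield
$$
\|w_\alpha\|^2=\int_M\big(u_\alpha^{2^*-1}+(1-Q^\gamma_\alpha)u_\alpha\big)w_\alpha\ds+o(1)\le C\|w_\alpha\|_{L^{2^*}(M)}+o(1)\to0.
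$$
This is (3).

Lemma \ref{next bubble} (ii) now reads $\|u_\alpha\|^2\to\|u^0\|^2+m\beta$. In particular, $u_\alpha\to u^0$ strongly if and only if $m=0$. For $u\in W$ and $\alpha\in\mathbb N\cup\{\infty\}$ we have the identity
$$
I^{\gamma,\alpha}_g(u)-\frac1{2^*}DI^{\gamma,\alpha}_g(u)\cdot u=\frac\gamma n\Big(\|u\|^2+\int_M(Q^\gamma_\alpha-1)u^2\ds\Big).
$$
Apply it to $u_\alpha$, and with $\alpha=\infty$ to $u^0$. The derivative terms are $o(1)$ and $0$, respectively. By \eqref{lower order} and Lemma \ref{profile},
$$
I^{\gamma,\alpha}_g(u_\alpha)-I^{\gamma,\infty}_g(u^0)=\frac\gamma n\big(\|u_\alpha\|^2-\|u^0\|^2\big)+o(1)\to\frac\gamma n\,m\beta=m\tilde E(U^1_0),
$$
which is (4).
\end{proof}

\section{Appendix}

These are the two results used above without proof. Statements from \cite{J-L-X} are numbered as in its arXiv version. The space $H^\gamma(D_R)$ carries the norm
$$
\|f\|^2_{H^\gamma(D_R)}=\int_{D_R}f^2\,d\xi+\int_{D_R}\int_{D_R}\frac{|f(\xi)-f(\zeta)|^2}{|\xi-\zeta|^{n+2\gamma}}\,d\xi\,d\zeta.
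$$

\begin{lemma}[{\cite[Proposition 2.1]{J-L-X}, \cite[Theorem 6.7, Corollary 7.2]{DiN-P-V}}]\label{trace theorem}
Let $R>0$. Every $\mathcal C^1$ function $\psi$ on $\overline{D_R}\times[0,R]$ satisfies
$$
\|\psi(\cdot,0)\|^2_{H^\gamma(D_R)}\le C(n,\gamma,R)\int_{D_R\times(0,R)}y^{1-2\gamma}\big(|\nabla\psi|^2+\psi^2\big)\,dz.
$$
The embedding $H^\gamma(D_R)\subset L^q(D_R)$ is continuous for $q=2^*$ and compact for $1\le q<2^*$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.5]{J-L-X}}]\label{liouville}
Let $U\ge0$, $U\not\equiv0$, and suppose that $y^{1-2\gamma}(U^2+|\nabla U|^2)$ is integrable on bounded subsets of $\Rp$. If
$$
\int_{\Rp}y^{1-2\gamma}\nabla U\cdot\nabla\psi\,dz=\int_{\R^n}U^{2^*-1}\psi\,d\xi\qquad\text{for all }\psi\in\mathcal C_0^\infty(\overline{\Rp}),
$$
then $U$ is given by \eqref{bubble} for some $\lambda>0$ and $a\in\R^n$.
\end{lemma}

By Proposition \ref{hardy}, every $U\in\dot W$ satisfies the integrability assumption.

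\end{document}
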